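# Controlling many-body corrections to chemical reactions in a quantum degenerate gas of polar molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reactive loss in Fermi degenerate molecular gases is described by rate equations that rest on an uncontrolled factorization of correlation functions. He, Bilitewski, Greene and Rey suggested that many-body effects missing from these equations might suppress reactions in KRb. Here we prove that the factorization becomes exact at weak coupling and fixed density. Starting from the many-body master equation with elastic and reactive $p$-wave collisions and a fixed momentum cutoff, we bound the error in the one-body density matrix and in the instantaneous reaction rate. For a degenerate three-dimensional gas of $N$ molecules with scattering volume $b^3$, the error per molecule is at most of order $(k_Fb)^{9/14}+N^{-1/8}$ over any fixed number of lifetimes, down to zero temperature. We also derive the rate equations for the trap modes. Finally, we show that Fermi statistics can lower the initial semiclassical loss coefficient, at a given energy per molecule, by at most $4.9\%$.

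*Introduction.* Chemical reactions limit the lifetime of ultracold polar molecules and offer a probe of their short-range correlations. Identical fermionic molecules react in the $p$-wave channel, so their loss coefficient is proportional to the temperature in the classical regime [1,2]. The first Fermi degenerate gas of KRb appeared to react more slowly than this law predicts [3].

He, Bilitewski, Greene and Rey [4] studied the problem with a master equation containing a short-lived collision complex. They eliminated the complex, factorized the remaining correlations, and dropped coherences between trap modes. The resulting rate equations gave a loss coefficient that was numerically proportional to the energy per molecule, and did not fit the degenerate data. They obtained a fit with a density-dependent coupling $g_{\rm im}(1-\alpha n)$, and left open whether many-body or light-induced effects could produce it.

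Other work related the loss to the $p$-wave contacts [5,6]. Gao, Blume and Yan [6] reproduced the data with two-body loss by modeling the experimental thermometry, and Gao and Yan [7] followed the long-time decay with an inelastic Boltzmann equation. These treatments assume thermal equilibrium or truncate an expansion in the coupling. The time-dependent generalized Gibbs ensemble, widely used for weakly lossy gases [8–10], likewise postulates factorization. The difficulty is that a coupling $\lambda$ acts for a time $1/\lambda$, so weak coupling alone does not keep correlations small.

Rigorous results exist in other settings. They cover closed Fermi gases in mean-field, high-density or kinetic regimes [11–13], and Lindblad dynamics with all-to-all interactions and one-body dissipation [14]. To our knowledge none covers local pair loss in a Fermi gas at fixed density.

Here we prove the factorization in that case, with an error bound uniform in the particle number. The proof combines two known ideas: estimating cubic fermionic operators through their anticommutators, due to Bell [15] and developed by Christiansen [16], and velocity averaging from kinetic theory [17]. Complete proofs follow the main text.

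*The model.* We consider identical fermions in $d\le3$ dimensions, with one-body Hamiltonian $h=\frac12\sum_i(p_i^2+\omega_i^2x_i^2)$ and its second quantization $H_0$. The frequencies satisfy $0\le\omega_i\le\omega$. The operator $c(f)$ annihilates a molecule in the orbital $f$, and $\{c(f),c^\dagger(g)\}=\langle f,g\rangle$.

The $p$-wave coupling is a low-energy description and needs a momentum cutoff $\Lambda$. We set $\hbar=m=\Lambda=1$ and fix a real, even Schwartz function $\chi$ whose Fourier transform equals one for $|k|\le1$. A label $\xi$ consists of a position $x$ and one of the $2d$ channels $(u,v)=(\chi,\partial_j\chi)$ or $(\partial_j\chi,\chi)$. We write $u_\xi,v_\xi$ for the translates of $u,v$ to $x$, and $\int d\xi$ includes the channel sum. Define

$$L_\xi=c(v_\xi)c(u_\xi),\qquad \hat W=\int d\xi\,L_\xi^\dagger L_\xi .$$

The KRb complex decays at MHz rates, far above the kHz scale of the gas [4]. We therefore start from the master equation that remains after its elimination:

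$$\dot\rho=-i[H_0+g_{\rm re}\hat W,\rho]+2g_{\rm im}\int d\xi\,\Big(L_\xi\rho L_\xi^\dagger-\tfrac12\{L_\xi^\dagger L_\xi,\rho\}\Big).\tag{1}$$

In three dimensions and ordinary units, $g_{\rm im}=3\pi\hbar b_{\rm im}^3/m$, as in Ref. [4]. We write $2(g_{\rm im}+ig_{\rm re})=\lambda\zeta$, with $|\zeta|=1$ and ${\rm Re}\,\zeta\ge0$. The exact reaction rate is $-d\langle\hat N\rangle/dt=4g_{\rm im}\langle\hat W\rangle$. The exact one-body density matrix is defined by $\langle g,\gamma_t^{\rm ex}f\rangle=\langle c^\dagger(f)c(g)\rangle_t$.

Factorizing with Wick's theorem turns Eq. (1) into

$$\dot\gamma=-i[h,\gamma]-\lambda\big(\zeta K[\gamma]\gamma+\zeta^*\gamma K[\gamma]\big),\tag{2}$$

$$K[\gamma]=\int d\xi\,\Big(\langle v_\xi,\gamma v_\xi\rangle|u_\xi\rangle\langle u_\xi|-\langle u_\xi,\gamma v_\xi\rangle|u_\xi\rangle\langle v_\xi|\Big).$$

The operator $K[\gamma]$ is nonnegative for $\gamma\ge0$. Indeed, with $\tilde f=\chi*f$,

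$$\langle f,K[|g\rangle\langle g|]f\rangle=\int dx\,|\tilde f\nabla\tilde g-\tilde g\nabla\tilde f|^2 .$$

Dropping the coherences between the trap modes $\phi_{\bf n}$ then gives the rate equations of Ref. [4]:

$$\dot n_{\bf n}=-\sum_{{\bf n}'}\Gamma_{{\bf nn}'}n_{\bf n}n_{{\bf n}'},\qquad \Gamma_{{\bf nn}'}=4g_{\rm im}\int dx\,|\tilde\phi_{\bf n}\nabla\tilde\phi_{{\bf n}'}-\tilde\phi_{{\bf n}'}\nabla\tilde\phi_{\bf n}|^2 .\tag{3}$$

*Validity of the rate equations.* We call a state Gaussian if it commutes with $\hat N$ and obeys Wick's theorem. Examples are the grand-canonical ideal gas at any temperature and any Slater determinant.

**Theorem 1.** *Let $0<\lambda\le1$ and $\omega\le1$. Let the initial state be Gaussian, with any one-body density matrix $\gamma_0$ of finite trace $N$. Let $\gamma_t$ solve Eq. (2). Then for all $t\ge0$,*

$$\|\gamma_t^{\rm ex}-\gamma_t\|_1+\big|\langle\hat W\rangle_t-{\rm tr}(K[\gamma_t]\gamma_t)\big|\le CN\,\delta\,e^{C\lambda t},\tag{4}$$

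$$\delta=\lambda^{d/(4d+2)}+\omega^{d/(2d+2)} .$$

*Here $\|\cdot\|_1$ is the trace norm, and $C$ depends only on $d$ and $\chi$.*

For a degenerate three-dimensional gas with $k_F$ a fixed fraction of $\Lambda$, we have $\lambda\sim(k_Fb)^3$ and $\omega\sim N^{-1/3}$, and the lifetime is of order $1/\lambda$. This gives the error quoted in the abstract. Neither smoothness nor equilibrium is required of $\gamma_0$.

The mechanism is as follows. Over a time long compared with a collision but short compared with the lifetime, a molecule samples many partners. The Pauli principle then ensures that, in any many-body state, it responds only to long-wavelength fluctuations of their distribution (Sec. III). Those fluctuations start small and grow at a rate of order $\lambda$ at most (Sec. V).

The second theorem justifies dropping the coherences when the loss is slow compared with the trap motion.

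**Theorem 2.** *In addition, let $\omega_i=\omega\nu_i$ with rationally independent $\nu_i\in(0,1]$, and let $\lambda\le\omega$. Let $\gamma_0$ be diagonal in the trap modes, with ${\rm tr}(h\gamma_0)\le N$. Then Eq. (4) holds with $\gamma_t$ replaced by the solution $\gamma_t^{\rm d}=\sum_{\bf n}n_{\bf n}(t)|\phi_{\bf n}\rangle\langle\phi_{\bf n}|$ of Eq. (3), and with $\delta$ replaced by $\delta+\delta'$, where*

$$\delta'=\inf_{M\ge1}\Big[M^{-1/2}+\frac{\sqrt{\lambda/\omega}}{\Delta_M}\Big],\qquad \Delta_M=\min_{{\bf m}\in\mathbb Z^d,\ 0<|{\bf m}|\le M^2}|\boldsymbol\nu\cdot{\bf m}| .$$

*The constant now also depends on $\boldsymbol\nu$. As $\lambda/\omega\to0$, $\delta'\to0$ independently of $N$.*

Equation (3) does not contain $g_{\rm re}$. Elastic collisions of strength comparable to the loss therefore drop out in this limit. Reference [4] supported this conclusion with kinetic simulations of 56 molecules.

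*Comparison with experiment.* Reference [4] compares theory and data through the initial coefficient $\beta_0=-V\dot N/N^2$. Here $V=8\pi^{3/2}\sigma_x\sigma_y\sigma_z$, and the $\sigma_i$ are the rms widths of the cloud. The dependence of $\beta_0$ on the energy per molecule $\epsilon$ can be bounded analytically.

**Proposition 3.** *Use the semiclassical form of Eq. (3) in a three-dimensional harmonic trap, with the cutoff removed. For every occupation function of the energy alone with finite $N$ and $\epsilon$,*

$$\beta_0=\frac{24\pi b_{\rm im}^3}{\hbar}\,\epsilon\,\Xi,\qquad \Xi\ge\frac{6\sqrt\pi}{5\sqrt5}=0.951\ldots\tag{5}$$

*The shape factor $\Xi$ equals $1$ for a Boltzmann gas and $0.9607\ldots$ for a zero-temperature Fermi gas.*

Thus the scaling $\beta_0\propto\epsilon$ is not exact, but no such distribution lowers $\beta_0/\epsilon$ by more than $4.9\%$ from its classical value.

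*Beyond two-body loss.* Equation (1) includes Pauli blocking of intermediate states, quasiparticle dressing and loss-induced correlations to all orders. Their combined effect is measured by the ratio of the true reaction rate to the two-body rate of the same cloud:

$$\frac{g_{\rm eff}(t)}{g_{\rm im}}=\frac{\langle\hat W\rangle_t}{{\rm tr}(K[\gamma^{\rm ex}_t]\gamma_t^{\rm ex})}.$$

The denominator is Lipschitz in the trace norm (Sec. I). As long as it remains of order $N$, Theorem 1 gives

$$g_{\rm eff}(t)/g_{\rm im}=1+O(\delta e^{C\lambda t}).$$

A correction $\alpha n$ generated by two-body collisions in the medium must therefore vanish in the weak-coupling, large-$N$ limit at fixed density. Fermionic antibunching gives no further suppression at leading order, because it is already contained in the exchange term of $K$. For comparison, the value $\alpha=8\times10^{-20}\,{\rm m}^3$ fitted in Ref. [4] is about $3\times10^5\,b_{\rm im}^3$.

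*Conclusions and outlook.* We have shown that the two-body rate equations of a reactive Fermi gas are the limit of its many-body dynamics over any fixed number of lifetimes. This supports analyses of the KRb data that use two-body loss alone [6,7].

The result has three limitations. The constant $C$ depends on the cutoff function and has not been evaluated, so Eq. (4) is an asymptotic statement and gives no numerical error bar for KRb. The elimination of the complex is part of the model. Background heating and separate light-induced or three-body couplings are not included. Natural next steps are to remove the cutoff and to improve the exponents, which we do not expect to be optimal.

## I. Notation and elementary bounds

We write $\|\cdot\|_p$ for the trace ($p=1$), Hilbert–Schmidt ($p=2$) and operator ($p=\infty$) norms, and $e_k$ for the Hermite basis. The constant $C$ may change from line to line.

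Since $\hat W\le C\hat N$ and particles are only lost, the interaction in Eq. (1) is bounded on each invariant subspace of bounded particle number. The initial state is a mixture of states of definite number with all moments finite, so the identities below extend to it by linearity. At all times $\langle\hat N\rangle_t\le N$.

**Interaction picture.** From now on we remove the evolution under $h$. An index $s$ on $u$, $v$, $L$ or $K$ means that $u_\xi,v_\xi$ are replaced by $e^{ihs}u_\xi,e^{ihs}v_\xi$. Then $d\langle Y\rangle_t/dt=\lambda\langle\mathcal D_tY\rangle_t$ and $\dot\gamma_t=\lambda Q_t(\gamma_t)$, where

$$\mathcal D_sY=\tfrac12\int d\xi\,\big(\zeta^*L_\xi^{s\dagger}[Y,L^s_\xi]+\zeta[L_\xi^{s\dagger},Y]L^s_\xi\big),\qquad Q_s(\gamma)=-\zeta K_s[\gamma]\gamma-\zeta^*\gamma K_s[\gamma].$$

Expanding the commutators gives $\mathcal D_s(Y^\dagger)=(\mathcal D_sY)^\dagger$ and

$$\mathcal D_s(YZ)=(\mathcal D_sY)Z+Y\mathcal D_sZ+{\rm Re}\,\zeta\int d\xi\,[L_\xi^{s\dagger},Y][Z,L_\xi^s].\tag{6}$$

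The last term vanishes if $Y$ contains only creation operators or $Z$ only annihilation operators. Hence $\mathcal D_s$ acts on a normal-ordered product one factor at a time.

The symmetry of the channel list under $u\leftrightarrow v$ gives

$$\mathcal D_sc(f)=-\tau_s(f),\qquad \tau_s(f)=\zeta\int d\xi\,\langle f,u^s_\xi\rangle\,c^\dagger(v^s_\xi)L^s_\xi .\tag{7}$$

It follows that

$$\mathcal D_s\big(c(f)c(g)\big)=c(g)\tau_s(f)-c(f)\tau_s(g)-\Pi_s(f,g),\tag{8}$$

$$\Pi_s(f,g)=\{\tau_s(f),c(g)\}=\zeta\int d\xi\,\langle f,u^s_\xi\rangle\langle g,v^s_\xi\rangle L^s_\xi .$$

**Admissible families.** A family of orbitals $f_y$ on a measure space is *admissible* if

$$\|f_y\|\le1,\qquad \int d\mu(y)\,|f_y\rangle\langle f_y|\le1 .$$

An orthonormal basis is admissible. By Young's inequality, so are $u_\xi^s/C$ and $v_\xi^s/C$. Contractions preserve admissibility. If $f$ and $g$ are admissible, so are $f_y\otimes g_y$ and $f_y\otimes g_y^*$, because $|g_y\rangle\langle g_y|\le1$.

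For a linear or antilinear map $Z$ into a Hilbert space, and vectors $z_y$ in that space, the definition implies

$$\int d\mu\,\|Z(f_y)\|^2\le\sum_k\|Z(e_k)\|^2,\qquad \sum_k\Big\|\int d\mu\,\langle e_k,f_y\rangle z_y\Big\|^2\le\int d\mu\,\|z_y\|^2 .\tag{9}$$

Tensor products give the same bounds for maps of two orbitals. In addition,

$$\int d\mu\,|\langle g_y,Af_y\rangle|^p\le\|A\|_p^p\qquad(p=1,2).\tag{10}$$

For a many-body state $\rho$ and a family of operators $Z_y$, define

$$\|Z_y\|_\rho^2=\langle Z_y^\dagger Z_y\rangle,\qquad \|Z\|_*^2=\int d\mu\,\|Z_y\|_\rho^2 .$$

We repeatedly use $\|YZ\|_\rho\le\|Y\|_\infty\|Z\|_\rho$, as well as $\|c(f)\|_*\le\sqrt N$ for admissible $f$.

**The factorized equation.** The operator $K[A]$ is a finite sum of terms of the form

$$B[\varphi]=\int dx\,\varphi(x)|u_x\rangle\langle w_x|,\qquad \varphi(x)=\pm\langle w'_x,Av_x\rangle ,\tag{11}$$

with Schwartz functions $u,v,w,w'$. Admissibility gives $\|B[\varphi]\|_p\le C\|\varphi\|_{L^p}$. Hence $\|K_s[A]\|_p\le C\|A\|_p$ for $p=1,2,\infty$.

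On the set $0\le\gamma\le1$, the map $Q_s$ is therefore Lipschitz in all three norms, and ${\rm tr}(K[\gamma]\gamma)$ is Lipschitz in the trace norm. Since $K\ge0$, the solution has the form $\gamma_t=U_t\gamma_0U_t^\dagger$ with a contraction $U_t$. It exists for all times, with $0\le\gamma_t\le1$ and ${\rm tr}\,\gamma_t\le N$.

We divide time into windows $[t_0,t_1]$ of length $S$, with $\kappa=\lambda S\le1$. An overbar denotes the average over $s$ in a window. The Lipschitz bounds give

$$\|\gamma_{t_1}-\gamma_{t_0}\|_p\le C\kappa N^{1/p},\qquad \|\gamma_{t_1}-\gamma_{t_0}-\kappa\bar Q(\gamma_{t_0})\|_p\le C\kappa^2N^{1/p}.\tag{12}$$

In Secs. II–V we take $1\le S\le1/\omega$ and set

$$\theta=\frac d{d+1},\qquad \ell=S^{1/(d+1)},\qquad\text{so that}\qquad \frac\ell S=\ell^{-d}=S^{-\theta}.$$

## II. Averaging by the free motion

**Lemma 1.** *Let $B[\varphi]$ be as in Eq. (11), for arbitrary $\varphi\in L^2$, and let $\Phi[\varphi]=\int dx\,\varphi(x)\,u_x\otimes v_x$. Then*

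$$\Big\|\overline{e^{ihs}B[\varphi_s]e^{-ihs}}\Big\|_2^2\le C\,\overline{\int dq\,\frac{|\hat\varphi_s(q)|^2}{1+S|q|}},\tag{13}$$

$$\Big\|\overline{(e^{ihs}\otimes e^{ihs})\Phi[\varphi_s]}\Big\|^2\le CS^{-\theta}\,\overline{\|\varphi_s\|_{L^2}^2}.\tag{14}$$

*Both bounds extend to Hilbert-space-valued $\varphi_s$ by summing over components.*

*Proof.* The map $B\mapsto{\rm tr}(Be^{-i(q\cdot x+y\cdot p)})$ is, up to a constant, an isometry from Hilbert–Schmidt operators to $L^2(dq\,dy)$. It sends $B[\varphi]$ to $\hat\varphi(q)F(q,y)$, where $F=\langle w,e^{-i(q\cdot x+y\cdot p)}u\rangle$ is a Schwartz function.

Conjugation by $e^{ihs}$ replaces $(q,y)$ by

$$q_i'=q_i\cos\omega_is+y_i\,\omega_i\sin\omega_is,\qquad y_i'=y_i\cos\omega_is-q_i\frac{\sin\omega_is}{\omega_i}.$$

This map preserves volume. For $\omega|s|\le1$, the map and its inverse show that $|sq|$ and $|sq'|$ are both at most $C(|y|+|y'|)$. Consequently

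$$|F(q,y)F(q',y')|\le\frac{C\,(1+y^2)^{-d/2}(1+y'^2)^{-d/2}}{(1+s^2q^2)^{1/2}(1+s^2q'^2)^{1/2}} .$$

Using $2|ab|\le|a|^2+|b|^2$ and integrating over $y$ or $y'$, we obtain

$$\big|{\rm tr}\big(B[\psi]^\dagger e^{ihs}B[\varphi]e^{-ihs}\big)\big|\le C\int dq\,\frac{|\hat\psi(q)|^2+|\hat\varphi(q)|^2}{1+s^2q^2}.$$

Write the left side of Eq. (13) as a double average over $s$ and $s'$. The average of $[1+(s-s')^2q^2]^{-1}$ over $s'$ is at most $\min(1,\pi/(S|q|))$. This proves Eq. (13).

For Eq. (14), use the center of mass $x_c$ and the relative coordinate $r$. Young's inequality gives

$$\int dr\,\|\Phi[\varphi](\cdot,r)\|_{L^2(dx_c)}\le\|u\|_{L^1}\|v\|_{L^1}\|\varphi\|_{L^2}.$$

The two motions separate. The center-of-mass evolution is unitary, and the oscillator propagator for $r$ has a kernel bounded by $C|s|^{-d/2}$ when $\omega|s|\le1$. Together with $\|\Phi[\varphi]\|\le C\|\varphi\|_{L^2}$, this gives

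$$|\langle\Phi[\psi],(e^{ihs}\otimes e^{ihs})\Phi[\varphi]\rangle|\le C\min(1,|s|^{-d/2})\,\|\psi\|_{L^2}\|\varphi\|_{L^2}.$$

The minimum is at most $|s|^{-\theta}$, and $\theta<1$. The double average now yields Eq. (14). ∎

## III. Factorization in an arbitrary state

Fix any state with $\langle\hat N\rangle\le N$, and any operator $0\le\gamma\le1$ with ${\rm tr}\,\gamma\le N$. Define the fluctuation

$$X(f,g)=c^\dagger(f)c(g)-\langle g,\gamma f\rangle .$$

It satisfies $X(f,g)^\dagger=X(g,f)$, and $\|X(f,g)\|_*\le2\sqrt N$ for admissible families.

Let $G_\ell$ be the normalized Gaussian with Fourier transform $e^{-\ell^2q^2/2}$. We measure long-wavelength fluctuations by

$$\mathcal F=\sup_{f,g}\|G_\ell*X(f,g)\|_*^2 .$$

The supremum runs over admissible families indexed by $y\in\mathbb R^d$ with Lebesgue measure, and the convolution acts on $y$.

Write $\bar K=\overline{K_s[\gamma]}$. The error made by factorizing the averaged Eq. (7) is

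$$R(f)=\bar\tau(f)-\zeta c(\bar Kf).$$

We also need $\Theta(f,g)=\{R(f),c^\dagger(g)\}$.

**Lemma 2.** *For every orbital, $\|\tau_s(f)\|_\infty\le C\|f\|$. For admissible families,*

$$\|R(f)\|_*^2+\|R(f)^\dagger\|_*^2+\|\Theta(f,g)^\dagger\|_*^2+\|\bar\Pi(f,g)\|_*^2\le C(\mathcal F+S^{-\theta}N).\tag{15}$$

*Proof.* Let $a=(s,\xi)$ and $da=ds\,d\xi/S$. Since $\bar K$ is self-adjoint, $R(f)=\zeta\int da\,\langle f,u_a\rangle r_a$, where

$$r_a=c^\dagger(v_a)L_a-\langle v_a,\gamma v_a\rangle c(u_a)+\langle u_a,\gamma v_a\rangle c(v_a).$$

Suppress the label $a$, and use primes for a second label $a'$. Set

$$w_1=v,\quad w_2=u,\quad m_1=-X(v,u),\quad m_2=X(v,v),\quad O_{ij}=\langle w_i,w_j'\rangle .$$

We claim that

$$\{r,c^\dagger(g)\}=\sum_i\langle w_i,g\rangle m_i,\tag{16}$$

$$\{r,r'^\dagger\}=\sum_{ij}O_{ij}\,m_im_j'^\dagger+\langle v',v\rangle L'^\dagger L-(\det O)\,c^\dagger(v)c(v').\tag{17}$$

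Equation (16) follows directly from the anticommutation relations. For Eq. (17), first take $\gamma=0$ and write $c_i=c(w_i)$, so that $L=c_1c_2$. The six-operator terms cancel, leaving

$$\{c_1^\dagger L,L'^\dagger c_1'\}=c_1^\dagger[L,L'^\dagger]c_1'+\langle v',v\rangle L'^\dagger L ,$$

$$[L,L'^\dagger]=O_{22}c_1c_1'^\dagger-O_{21}c_1c_2'^\dagger-O_{12}c_2c_1'^\dagger+O_{11}c_2c_2'^\dagger-\det O .$$

These give Eq. (17) for $\gamma=0$. For general $\gamma$, Eq. (16) shows that the linear terms of $r$ and $r'$ supply exactly the constants subtracted in $m_i$ and $m_j'$.

Now take $\gamma=0$ and $s=s'$. Equation (17) bounds $\|\{r,r'^\dagger\}\|_\infty$ by $C\sum_{ij}|O_{ij}|$, which is an integrable function of $x-x'$. Young's inequality then gives the first assertion:

$$\|\tau_s(f)\|_\infty^2\le\|\{\tau_s(f),\tau_s(f)^\dagger\}\|_\infty\le C\int d\xi\,|\langle f,u_\xi^s\rangle|^2\le C\|f\|^2 .$$

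Return to general $\gamma$, and integrate Eq. (17) against $\langle f,u\rangle\langle f,u'\rangle^*$. The determinant is the inner product $\langle w_1\wedge w_2,w_1'\wedge w_2'\rangle$. Expanding it in a basis shows that the last term is minus a sum of operators of the form $Z^\dagger Z$, so it can be dropped. Inserting $\sum_l|e_l\rangle\langle e_l|$ in the other two terms gives

$$\{R(f),R(f)^\dagger\}\le\sum_l\Big[\Theta(f,e_l)\Theta(f,e_l)^\dagger+\bar\Pi(f,e_l)^\dagger\bar\Pi(f,e_l)\Big].$$

By Eq. (9), it remains to bound

$$\Sigma_1=\sum_{kl}\|\Theta(e_k,e_l)^\dagger\|_\rho^2,\qquad \Sigma_2=\sum_{kl}\|\bar\Pi(e_k,e_l)\|_\rho^2 .$$

The triangle inequality lets us treat each channel and each $i$ separately.

By Eq. (16), each contribution to $\Sigma_1$ is the left side of Eq. (13) with $\varphi_s(x)=\rho^{1/2}m_i$, regarded as a Hilbert–Schmidt vector. Separating $|q|\le1/\ell$ from $|q|>1/\ell$ gives

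$$\frac1{1+S|q|}\le e\,|\hat G_\ell(q)|^2+\frac\ell S .$$

Therefore $\Sigma_1\le C(\mathcal F+N\ell/S)$.

Each contribution to $\Sigma_2$ is the left side of Eq. (14) with $\varphi_s(x)=L_a\rho^{1/2}$. Since $\|L^s\|_*^2\le CN$, we get $\Sigma_2\le CS^{-\theta}N$. ∎

## IV. Evolution over one time window

A *test observable* is an operator $Y=\int d\mu\,P_y^\dagger P_y'$. Here $P$ and $P'$ are both single annihilation operators or both products of two, with orbitals taken from admissible families.

**Lemma 3.** *Every test observable satisfies $|\langle\mathcal D_sY\rangle_t|\le CN$ and*

$$\big|\langle Y\rangle_{t_1}-\langle Y\rangle_{t_0}-\kappa\langle\bar{\mathcal D}Y\rangle_{t_0}\big|\le C\kappa^2N .\tag{18}$$

*Proof.* We first show that, uniformly in $s$ and $s'$,

$$\|P\|_*+\|\mathcal D_sP\|_*+\|\mathcal D_{s'}\mathcal D_sP\|_*\le C\sqrt N .\tag{19}$$

The two inequalities in Eq. (9) give

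$$\|\tau_s(f)\|_*\le C\|c^\dagger(v^s)L^s\|_*\le C\sqrt N,\qquad \sum_{kl}\|\Pi_s(e_k,e_l)\|_\rho^2\le CN .$$

In the same way they reduce $\mathcal D_{s'}\tau_s(f)$ and $\mathcal D_{s'}\Pi_s(f,g)$ to $\mathcal D_{s'}(c^\dagger(v^s)L^s)$ and $\mathcal D_{s'}L^s$.

In these normal-ordered products, $\mathcal D_{s'}$ replaces one factor by $-\tau_{s'}$ or its adjoint. Every factor is bounded, by Lemma 2. The rightmost factor is $c(u^s)$ or $\tau_{s'}(u^s)$, whose norm $\|\cdot\|_*$ is at most $C\sqrt N$. This proves Eq. (19) for a single annihilation operator, and it handles the term $\Pi_s$ in Eq. (8).

For a product of two operators, only the cross term of Eq. (6) in $\mathcal D_{s'}(c(g)\tau_s(f))$ is not yet covered:

$$J={\rm Re}\,\zeta\int d\xi\,[L_\xi^{s'\dagger},c(g)]\,[\tau_s(f),L_\xi^{s'}] .$$

Its two factors satisfy

$$\int d\xi\,\|[L_\xi^{s'\dagger},c(g)]\|_\infty^2\le C\|g\|^2,$$

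$$[\tau_s(f),L^{s'}_\xi]=c(v_\xi^{s'})\Pi_s(f,u_\xi^{s'})-c(u_\xi^{s'})\Pi_s(f,v_\xi^{s'}).$$

Apply Cauchy–Schwarz in $\xi$, and then Eq. (9) in each argument of $\Pi_s$. This gives $\|J\|_*^2\le C\sum_{kl}\|\Pi_s(e_k,e_l)\|^2_\rho\le CN$, completing the proof of Eq. (19).

When $\mathcal D$ is applied once or twice to $P^\dagger P'$, no cross term arises between the two halves. At each step, either the left half contains only creation operators or the right half only annihilation operators. Equation (19) and Cauchy–Schwarz thus bound both $|\langle\mathcal D_sY\rangle|$ and $|\langle\mathcal D_{s'}\mathcal D_sY\rangle|$ by $CN$.

The difference in Eq. (18) equals $\lambda^2\int_{t_0}^{t_1}ds\int_{t_0}^sds'\,\langle\mathcal D_{s'}\mathcal D_sY\rangle_{s'}$, and the claim follows. ∎

## V. Proof of Theorem 1

Let $\mathcal F(t)$ be the quantity of Sec. III for the exact state at time $t$ and $\gamma=\gamma_t$. Put $\eta=\kappa+S^{-\theta}$.

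**Initial fluctuations.** Up to a constant, $X_x=(G_\ell*X(f,g))_x$ is the second quantization of

$$A_x=\int dy\,G_\ell(x-y)|f_y\rangle\langle g_y| .$$

Admissibility gives

$$\int dx\,\|A_x\psi\|^2\le\iint dx\,dy\,G_\ell(x-y)^2|\langle g_y,\psi\rangle|^2\le C\ell^{-d}\|\psi\|^2,\tag{20}$$

and the same bound holds for $A_x^\dagger$. In a Gaussian state,

$$\langle X_x^\dagger X_x\rangle={\rm tr}[A_x^\dagger(1-\gamma_0)A_x\gamma_0].$$

Hence $\mathcal F(0)\le C\ell^{-d}N\le C\eta N$.

**Growth of the fluctuations.** In a given window, define $X_x$, $\bar K$ and $R$ with $\gamma=\gamma_{t_0}$. The fluctuation at time $t_1$ is $X_x-z_x$, where

$$z=G_\ell*\langle g,(\gamma_{t_1}-\gamma_{t_0})f\rangle .$$

Normal ordering writes $\int dx\,X_x^\dagger X_x$ as a constant plus four test observables. Their measure is $(G_\ell*G_\ell)(y-y')\,dy\,dy'$, for which $f_y,g_y,f_{y'},g_{y'}$ are all admissible. The scalar factors that appear have modulus at most one and can be absorbed in the orbitals. Lemma 3 therefore applies.

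The function $\langle X_x\rangle$ has $L^2$ norm at most $2\sqrt N$. Over the window it changes by at most $C\kappa\sqrt N$ in that norm, because

$$|\langle\mathcal D_s(c^\dagger(f_y)c(g_y))\rangle|\le\|\tau_s(f_y)\|_\rho+\|\tau_s(g_y)\|_\rho .$$

Expanding the square and using Eqs. (6), (10), (12) and (18), we find

$$\int dx\,\langle(X_x-z_x)^\dagger(X_x-z_x)\rangle_{t_1}=\|X\|_*^2+2\kappa\,{\rm Re}\int dx\,\langle X_x^\dagger Z_x\rangle+\kappa I+O(\kappa^2N).\tag{21}$$

The right side is evaluated in the state at $t_0$, with

$$Z=\bar{\mathcal D}X-G_\ell*\langle g,\bar Q(\gamma_{t_0})f\rangle,\qquad I={\rm Re}\,\zeta\ \overline{\iint dx\,d\xi\,\|[X_x,L_\xi^s]\|_\rho^2}.$$

To bound $I$, note that $[X_x,L]=c(u)c(A_x^\dagger v)-c(v)c(A_x^\dagger u)$. Anticommute the factors containing $A_x^\dagger$ to the left and bound them in operator norm. Equation (20) then gives $I\le C\ell^{-d}N$.

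To bound $Z$, substitute $\bar\tau(f)=\zeta c(\bar Kf)+R(f)$. This gives

$$Z=-G_\ell*\Big[\zeta^*X(\bar Kf,g)+\zeta X(f,\bar Kg)+c^\dagger(f)R(g)-c(g)R(f)^\dagger+\Theta(f,g)^\dagger\Big].$$

The first two terms have norm at most $C\sqrt{\mathcal F(t_0)}$, because $\|\bar K\|_\infty\le C$. Lemma 2 bounds the other three, since convolution with $G_\ell$ does not increase $\|\cdot\|_*$. Thus $\|Z\|_*^2\le C(\mathcal F(t_0)+\eta N)$.

Taking the supremum in Eq. (21) yields

$$\mathcal F(t_1)\le(1+C\kappa)\mathcal F(t_0)+C\kappa\eta N .$$

By iteration, at every multiple $t$ of $S$,

$$\mathcal F(t)\le C\eta Ne^{C\lambda t}.\tag{22}$$

**Observables.** Let $\langle Y\rangle_\gamma$ be the value of a test observable given by Wick's theorem, and define

$$\mathcal E(t)=\sup_Y|\langle Y\rangle_t-\langle Y\rangle_{\gamma_t}| .$$

Initially $\mathcal E(0)=0$.

Let $Y_K$ be the sum of the terms obtained from $Y$ by one replacement, either $c(f)\to\zeta c(\bar Kf)$ or $c^\dagger(f)\to\zeta^*c^\dagger(\bar Kf)$. It is a bounded multiple of a sum of at most four test observables.

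By Eqs. (7) and (8), $\bar{\mathcal D}P$ equals minus these replacement terms plus a remainder. The remainder is $-R(f)$ for one operator and $c(g)R(f)-c(f)R(g)-\bar\Pi(f,g)$ for two. Lemma 2, Eq. (22) and Cauchy–Schwarz give

$$|\langle\bar{\mathcal D}Y+Y_K\rangle_{t_0}|\le CN\sqrt\eta\,e^{C\lambda t_0}.$$

The Wick value is linear or quadratic in matrix elements of $\gamma$. Equations (10) and (12), with $p=1$ and $p=\infty$, therefore give

$$\langle Y\rangle_{\gamma_{t_1}}=\langle Y\rangle_{\gamma_{t_0}}-\kappa\langle Y_K\rangle_{\gamma_{t_0}}+O(\kappa^2N).$$

Comparing with Eq. (18),

$$\mathcal E(t_1)\le(1+C\kappa)\mathcal E(t_0)+C\kappa N\sqrt\eta\,e^{C\lambda t_0}.$$

Iteration gives $\mathcal E(t)\le CN\sqrt\eta\,e^{C\lambda t}$ at multiples of $S$. Within a window both expectations change by at most $C\kappa N$, so the bound holds at all times.

Now choose

$$S=\min\big(\lambda^{-1/(1+\theta)},\,\omega^{-1}\big).$$

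Then $\eta\le2\lambda^{d/(2d+1)}+\omega^{d/(d+1)}$, so $\sqrt\eta\le C\delta$.

Free evolution maps test observables to test observables, so the bound also holds in the Schrödinger picture. The choice $Y=\hat W/C$ controls the second term of Eq. (4). The choice $Y=\sum_kc^\dagger(Ae_k)c(e_k)$, with the supremum over $\|A\|_\infty\le1$, controls the first. ∎

## VI. Rate equations for the trap modes

To prove Theorem 2, we first show that $K[\gamma]$ mainly connects nearby modes when $\gamma=\gamma_t^{\rm d}$. The occupations only decrease, so $0\le\gamma\le1$, ${\rm tr}\,\gamma\le N$ and ${\rm tr}(h\gamma)\le N$.

**Regularity of the coefficients.** Consider a coefficient $\varphi(x)=\langle w_x',\gamma v_x\rangle$ from Eq. (11). For any $\psi$,

$$\int dx\,\psi\varphi={\rm tr}(\gamma B'[\psi]),\qquad B'[\psi]=\int dx\,\psi(x)|v_x\rangle\langle w'_x| .$$

Because $\gamma$ commutes with $h$, we may average $B'[\psi]$ over a time $1/\omega$ inside the trace. Equation (13), the bound $\|\gamma\|_2\le\sqrt N$ and duality then give

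$$\int dq\,(1+|q|/\omega)\,|\hat\varphi(q)|^2\le CN .$$

Moreover $|\varphi(x)|^2\le C\langle v_x,\gamma v_x\rangle$, so

$$\|x\varphi\|_{L^2}^2\le C\,{\rm tr}[(1+x^2)\gamma]\le CN/\omega^2 .$$

The smoothed function $\varphi_M=G_{1/(M\omega)}*\varphi$ therefore satisfies

$$\|\varphi-\varphi_M\|_{L^2}\le C\sqrt{N/M},\qquad \|\nabla\varphi_M\|_{L^2}\le CM\omega\sqrt N,\qquad \|(1+|x|)\varphi_M\|_{L^2}\le C\sqrt N/\omega .$$

**Decay away from the diagonal.** Let $h_i=(p_i^2+\omega_i^2x_i^2)/2$, and use the identity $[A^2,B]=\{A,[A,B]\}$.

We have $[p_i,B[\varphi]]=-iB[\partial_i\varphi]$. Multiplication by $p_i$ and commutation with $x_i$ change only the Schwartz functions in $B$. Multiplication by $x_i$ also produces a term with $x_i\varphi$. Hence

$$\|[h_i,B[\varphi_M]]\|_2\le C\big(\|\nabla\varphi_M\|_{L^2}+\omega^2\|(1+|x|)\varphi_M\|_{L^2}\big)\le CM\omega\sqrt N .$$

This commutator multiplies the $({\bf n},{\bf n}')$ matrix element by $\omega_i(n_i-n_i')$. The part of $B[\varphi_M]$ with $|{\bf n}-{\bf n}'|>M^2$ thus has Hilbert–Schmidt norm at most $C\sqrt N/M$. The corresponding part of $K[\gamma]$ has norm at most $C\sqrt{N/M}$.

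**Averaging.** Now take windows of length $S=(\lambda\omega)^{-1/2}$, so that $\kappa=1/(\omega S)=\sqrt{\lambda/\omega}$. For diagonal $\gamma$ we have $K_s[\gamma]=e^{ihs}K[\gamma]e^{-ihs}$. The window average multiplies each element with $0<|{\bf n}-{\bf n}'|\le M^2$ by a factor of modulus at most $2\kappa/\Delta_M$.

Let $K^{\rm d}$ be the diagonal part of $K$. Optimizing over $M$ gives

$$\|\bar K-K^{\rm d}\|_2\le C\sqrt N\,\delta' .$$

Equation (3) reads $\dot\gamma^{\rm d}=\lambda Q^{\rm d}(\gamma^{\rm d})$, with $Q^{\rm d}(\gamma)=-2\,{\rm Re}\,\zeta\,K^{\rm d}[\gamma]\gamma$. By Cauchy–Schwarz,

$$\|\bar Q(\gamma^{\rm d})-Q^{\rm d}(\gamma^{\rm d})\|_1\le CN\delta' .$$

Taking the diagonal part contracts each norm, so Eq. (12) also holds for $\gamma^{\rm d}$ and $Q^{\rm d}$. Subtract the two versions of Eq. (12), and use the Lipschitz bound on $\bar Q$ together with $\kappa\le\delta'$:

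$$\|\gamma_{t_1}-\gamma_{t_1}^{\rm d}\|_1\le(1+C\kappa)\|\gamma_{t_0}-\gamma_{t_0}^{\rm d}\|_1+C\kappa N\delta' .$$

As before, iteration gives $\|\gamma_t-\gamma_t^{\rm d}\|_1\le CN\delta'e^{C\lambda t}$ at all times. Theorem 2 now follows from Theorem 1 and the Lipschitz bound on ${\rm tr}(K[\gamma]\gamma)$. ∎

## VII. Bound on the loss coefficient

We prove Proposition 3. Let the phase-space occupation $f(x,k)$ depend only on $(k^2+r^2)/2$, where $r^2=\sum_i\omega_i^2x_i^2$. The density and pressure are

$$n=\int\frac{d^3k}{(2\pi)^3}f,\qquad \mathcal P=\frac13\int\frac{d^3k}{(2\pi)^3}k^2f .$$

They satisfy $\mathcal P'(r)=-rn(r)$. The semiclassical form of Eq. (3) gives

$$-\dot N=4g_{\rm im}\int d^3x\iint\frac{d^3k\,d^3k'}{(2\pi)^6}|k-k'|^2f(x,k)f(x,k')=24g_{\rm im}\int d^3x\,n\mathcal P .$$

Let $\Omega=\omega_x\omega_y\omega_z$, so that $d^3x=4\pi r^2dr/\Omega$. Integration by parts gives

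$$N=\frac{4\pi}\Omega\int_0^\infty\mathcal P\,dr,\qquad N\epsilon=\frac{12\pi}\Omega\int_0^\infty r^2\mathcal P\,dr,\qquad \int d^3x\,n\mathcal P=\frac{2\pi}\Omega\int_0^\infty\mathcal P^2dr .$$

Normalize $\mathcal P(|r|)$ to a probability density $p(r)$ on the real line. Its variance is $\sigma^2=\epsilon/3$, and the volume is $V=8\pi^{3/2}\sigma^3/\Omega$. Substitution gives

$$\beta_0=8g_{\rm im}\,\epsilon\,\Xi,\qquad \Xi=2\sqrt\pi\,\sigma\int p^2dr .$$

With $g_{\rm im}=3\pi b_{\rm im}^3$, this is the equality in Eq. (5).

Minimizing $\Xi$ is a classical problem in statistics [18], and we recall its solution. By scale invariance take $\sigma^2=1/5$, and let $p_*=\frac34\max(1-r^2,0)$. Then

$$\int p^2\ge2\int pp_*-\int p_*^2\ge\frac32\Big(1-\frac15\Big)-\frac35=\frac35 .$$

This is the lower bound in Eq. (5).

For a Boltzmann gas, $p$ is Gaussian and $\Xi=1$. At zero temperature, after rescaling, $p=\frac{16}{5\pi}(1-r^2)^{5/2}$ on $[-1,1]$. Its variance is $1/8$, and $\int_{-1}^1(1-r^2)^5dr=512/693$. Hence

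$$\Xi=\sqrt{\frac\pi2}\,\frac{2^{17}}{17325\,\pi^2}=0.9607\ldots\qquad∎$$
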